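\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Stability and Bifurcation of Phase Waves in Ring Swarmalators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swarmalators couple an internal rhythm to spatial motion, and their characteristic ordered state is the phase wave, in which phase winds with position. For heterogeneous populations on a ring, its stability has been studied with an Ott--Antonsen closure and, for Lorentzian disorder, with a condition for zero growth rate. Here we treat the continuum model without a closure. We derive the characteristic equation of the phase wave for general distributions and complex growth rates, and prove three consequences. First, near the onset of order no oscillatory instability occurs, and stability is decided by an explicit quadratic polynomial in the coupling ratio. For unit Lorentzians the stability boundary ends at $(J_+,J_-)=(4,\pm\sqrt{8/3})$, which corrects the previously reported values $(4,0)$ and $(4,2)$. Second, for distributions of bounded support and strong coupling, a single explicit inequality separates nonlinear asymptotic stability from nonlinear instability. Third, in that regime a mixed state branches from the phase wave with critical exponent $1$ rather than $1/2$, and we obtain its slope.\\ \\
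\noindent{\bf Subject Areas:} Swarmalators, Phase waves, Landau damping, Bifurcations
\end{abstract}

\maketitle

\section{Introduction}

Populations of rhythmic units, from cells to lasers, can synchronize spontaneously, and the Kuramoto model describes how they do so~\cite{PRK,Kur}. When the units also move, their rhythms and positions influence each other. Such units are called swarmalators~\cite{OHS}. Their simplest model confines the motion to a ring~\cite{OCP}. Besides desynchronized and synchronized states, it supports a phase wave, in which phase and position are correlated although neither is ordered by itself.

The theory of the ring model has developed in several steps. For identical units the spectrum of the phase wave is known~\cite{OCP,OK25}. Yoon {\it et al.}~\cite{Yoon} added random frequencies and velocities, discovered a mixed state, and computed order parameters with a product form of the Ott--Antonsen (OA) ansatz~\cite{OA}. Xu, Xu, and Wang~\cite{XXW} used the product closure for general distributions. They proposed a stability boundary for the phase wave and conjectured that the synchronization state has no discrete spectrum.

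The closest work to ours is by O'Keeffe~\cite{OK26}. He showed that the product form is not invariant, linearized the continuity equation directly, and gave a condition for a zero eigenvalue of the phase wave with Lorentzian disorder. That work does not exclude other unstable eigenvalues, and it obtains the mixed branch numerically.

Three questions are therefore open. What is the characteristic equation of the phase wave, and which of the conflicting boundaries in Refs.~\cite{XXW,OK26}, if either, does it give? Does linear stability imply stability under the nonlinear dynamics? How does the mixed state appear when stability is lost?

We answer the first question for general distributions, and find that both boundaries need correction. We answer the other two for distributions of bounded support, once the ordered coordinate is fully locked. Our use of Volterra equations follows the theory of Landau damping in plasmas and in the Kuramoto model~\cite{SMM,MV,FGG,Die,BCM,DFG}. The additional difficulty here is that one coordinate contracts while the other only mixes, and each drives the other. All results are analytical, and no simulations are reported.

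Section~\ref{s2} describes the model. Section~\ref{s3} derives the characteristic equation, and Sec.~\ref{s4} solves it near onset. Section~\ref{s5} treats nonlinear stability and the mixed and synchronization states. Section~\ref{s6} concludes.

\section{Model and collective states}\label{s2}

The positions $X_i$ and phases $\theta_i$ obey
\begin{subequations}
\begin{align}
\dot X_i&=v_i+\frac JN\sum_j\sin(X_j-X_i)\cos(\theta_j-\theta_i),\\
\dot\theta_i&=\omega_i+\frac KN\sum_j\sin(\theta_j-\theta_i)\cos(X_j-X_i),
\end{align}
\end{subequations}
with $J,K\ge0$. Put $\zeta=X+\theta$, $\eta=X-\theta$, $x=v+\omega$, $y=v-\omega$, and $J_\pm=(J\pm K)/2$. As $N\to\infty$, each swarmalator satisfies
\begin{subequations}\label{model}
\begin{align}
\dot\zeta&=x+J_+\im(W_+e^{-i\zeta})+J_-\im(W_-e^{-i\eta}),\\
\dot\eta&=y+J_-\im(W_+e^{-i\zeta})+J_+\im(W_-e^{-i\eta}),
\end{align}
\end{subequations}
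where $W_+=\av{e^{i\zeta}}$, $W_-=\av{e^{i\eta}}$, and $\av\cdot$ is the population average. With
\begin{equation}
r=J_-/J_+,\qquad u=y-rx=(1-r)v-(1+r)\omega,
\end{equation}
so that $|r|\le1$, the field $W_+$ can be eliminated exactly:
\begin{equation}\label{key}
\dot\eta-r\dot\zeta=u+J_+(1-r^2)\im(W_-e^{-i\eta}).
\end{equation}
This identity underlies all that follows.

We take $v$ and $\omega$ independent, with bounded, even, unimodal densities $g_v$ and $g_\omega$. The joint density of $(x,y)$ is
\begin{equation}
\rho(x,y)=\tfrac12\,g_v\big(\tfrac{x+y}2\big)\,g_\omega\big(\tfrac{x-y}2\big).
\end{equation}
Both marginals equal $\tilde g=g_v*g_\omega$, and we write $G$ for the density of $u$. Convolution preserves even unimodality~\cite{DJ}, so $\tilde g$ and $G$ are even and unimodal.

The moduli $S_\pm=|W_\pm|$ distinguish the desynchronization state $(0,0)$, the phase wave $(S,0)$ or $(0,S)$, the synchronization state $(S,S)$, and the mixed state $0<S_-<S_+$ or its mirror image. The first loses stability at $J_{+,c}=2/[\pi\tilde g(0)]$~\cite{XXW}.

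In the phase wave with $W_+=S$ and $W_-=0$, the angle $\eta$ is uniform and independent of the other variables, and $\dot\zeta=x-q\sin\zeta$ with $q=J_+S$. Swarmalators with $|x|<q$ lock at $\zeta^*=\arcsin(x/q)$. The others drift, with density proportional to $1/|\dot\zeta|$. Self-consistency requires~\cite{Yoon,XXW}
\begin{equation}\label{sc}
\frac1{J_+}=\int_{-1}^1\sqrt{1-w^2}\,\tilde g(qw)\,dw .
\end{equation}

We end the section with notation. For locked units let $\kappa=\sqrt{q^2-x^2}$. For drifting units let $\Omega=\operatorname{sgn}(x)\sqrt{x^2-q^2}$ and $\beta=(x-\Omega)/q$. The stationary average at fixed $x$ is $\av\cdot_x$. It satisfies $\av{e^{in\zeta}}_x=\alpha^n$ for $n\ge0$, with $\alpha=(\kappa+ix)/q$ for locked and $\alpha=i\beta$ for drifting units. The characteristic functions of $v$ and $\omega$ are $\hat g_v$ and $\hat g_\omega$. The letter $C$ denotes constants.

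\section{Characteristic equation of the phase-wave state}\label{s3}

We displace every swarmalator of the phase wave by $(\delta\zeta,\delta\eta)$ and linearize along its orbit. With $F=\im(\delta W_-e^{-i\eta})$, Eqs.~(\ref{model}) and (\ref{key}) give
\begin{subequations}\label{var}
\begin{align}
&\delta\dot\zeta=-q\cos\zeta\,\delta\zeta+J_+\im(\delta W_+e^{-i\zeta})+J_-F,\\
&\delta\dot\eta-r\,\delta\dot\zeta=J_+(1-r^2)F,
\end{align}
\end{subequations}
where $\delta W_+=i\av{e^{i\zeta}\delta\zeta}$ and $\delta W_-=i\av{e^{i\eta}\delta\eta}$.

Because $\eta(0)$ is uniform, $F$ drops out of $\delta W_+$. That quantity therefore evolves as in the Kuramoto model linearized about its partially locked state, which has no exponentially growing mode for an even unimodal density~\cite{MS07}.

For the same reason, $\delta W_+$ and the complex conjugate of $\delta W_-$ drop out of $\delta W_-$. Integrating Eq.~(\ref{var}) and using stationarity, we obtain
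\begin{equation}\label{volt}
\delta W_-(t)=w_0(t)+\int_0^t\mathcal K(t-t')\,\delta W_-(t')\,dt',
\end{equation}
where $w_0$ depends only on the initial displacement, and
\begin{subequations}\label{kern}
\begin{align}
\mathcal K(t)&=\frac{J_+}2\iint\rho(x,y)\,e^{iyt}k(x,t)\,dx\,dy,\\
k(x,t)&=\big\langle e^{-irqZ_2}\big(1-r^2+r^2e^{-qZ_1}\big)\big\rangle_x .
\end{align}
\end{subequations}
Here $Z=Z_1+iZ_2=\int_0^te^{i\zeta}dt'$, and we used $\eta(t)-\eta(0)=yt-rqZ_2$. The symmetry $(x,y,\zeta)\to-(x,y,\zeta)$ makes $\mathcal K$ real.

Let $\chi(\lambda)=\int_0^\infty e^{-\lambda t}\mathcal K\,dt$. A root of $\chi(\lambda)=1$ with $\re\lambda>0$ gives a growing mode. In the other direction we use the Paley--Wiener theorem~\cite{GLS}: if $\mathcal K\in L^1$ and $\chi\ne1$ on $\re\lambda\ge0$, then Eq.~(\ref{volt}) is solved by $w_0+\mathcal R*w_0$ with $\mathcal R\in L^1$. In that case $\delta W_-$ decays whenever $w_0$ does, and we call the phase wave linearly stable.

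It remains to evaluate $k$. For a locked unit,
\begin{equation}\label{klock}
e^{iyt}k=e^{iut}\big(1-r^2+r^2e^{-\kappa t}\big).
\end{equation}
For a drifting unit, the substitution $e^{i\zeta}=i(e^{i\phi}+\beta)/(1+\beta e^{i\phi})$ gives
\begin{equation}\label{angle}
\dot\phi=\Omega,\qquad \dot\zeta=\frac{\Omega^2}{x+q\cos\phi},
\end{equation}
and $\phi$ is uniformly distributed. Since $e^{-qZ_1}=\dot\zeta(t)/\dot\zeta(0)$, averaging over $\phi$ yields $\av{e^{-qZ_1}}_x=1+(1-\cos\Omega t)\,q\beta/\Omega$. Hence, for locked and drifting units alike,
\begin{equation}\label{poly}
\av{e^{-qZ_1}}_x\le1+qt,\qquad |k|\le1+qt .
\end{equation}

Up to a constant phase, $e^{ir\zeta}$ equals $e^{ir\phi}(1+\beta e^{-i\phi})^r(1+\beta e^{i\phi})^{-r}=\sum_na_ne^{i(r+n)\phi}$, where
\begin{equation}
a_n=\sum_{j\ge\max(0,-n)}\binom rj\binom{-r}{j+n}\beta^{2j+n}.
\end{equation}
These coefficients are real, and $\sum a_n^2=1$. Differentiation gives
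\begin{equation}\label{diff}
r\dot\zeta e^{ir\zeta}=\Omega\sum_n(r+n)a_ne^{i(r+n)\phi}.
\end{equation}
We insert both series in Eq.~(\ref{kern}), with $e^{iyt-irqZ_2}=e^{iut}e^{ir[\zeta(t)-\zeta(0)]}$ and $1/\dot\zeta(0)$ from Eq.~(\ref{angle}). The result is
\begin{align}
e^{iyt}k&=e^{iut}\sum_nc_ne^{i(r+n)\Omega t},\label{kdrift}\\
c_n&=(1-r^2)a_n^2+r(r+n)a_nb_n,\nonumber
\end{align}
where $b_n=[xa_n+\frac q2(a_{n+1}+a_{n-1})]/\Omega$. Multiplying Eq.~(\ref{diff}) by $(x+q\cos\phi)/\Omega^2$ and comparing coefficients shows that $(r+n)b_n=ra_n-q(a_{n+1}-a_{n-1})/(2\Omega)$. Therefore
\begin{equation}\label{cn}
c_n=a_n^2-\frac{rq}{2\Omega}\,a_n(a_{n+1}-a_{n-1}).
\end{equation}
In particular $\sum c_n=1$ and $\sum|c_n|\le1+q/|\Omega|$. The last bound is integrable at $|x|=q$, so the Laplace transform may be taken term by term.

In summary, we have shown the following.

{\bf Result 1.} {\it The growth rates of $W_-$ about the phase wave are the roots of $\chi(\lambda)=1$, where for $\re\lambda>0$}
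\begin{align}
\frac{2\chi}{J_+}={}&\iint_{|x|<q}\rho\,\Big[\frac{1-r^2}{\lambda-iu}+\frac{r^2}{\lambda+\kappa-iu}\Big]dx\,dy\nonumber\\
&+\sum_n\iint_{|x|>q}\frac{c_n\,\rho\;dx\,dy}{\lambda-i[u+(r+n)\Omega]} .\label{chi}
\end{align}

For continuous densities, taking the real part and letting $\lambda\downarrow0$ gives the stationary neutral curve,
\begin{align}
\frac2{J_+}={}&\pi(1-r^2)\int_{-q}^q\rho(x,rx)\,dx+r^2\!\iint_{|x|<q}\frac{\kappa\rho\,dx\,dy}{\kappa^2+u^2}\nonumber\\
&+\pi\sum_n\int_{|x|>q}c_n\,\rho\big(x,rx-(r+n)\Omega\big)\,dx .\label{neutral}
\end{align}
The limit is dominated, because unimodality makes $\sup_y\rho(x,y)$ bounded and integrable in $x$.

Equation~(\ref{chi}) can be checked on identical units. There $u=0$ and $\kappa=J_+$, and its roots are $\lambda=\frac14[-J_+\pm(9J_+^2-8J_-^2)^{1/2}]$, the known eigenvalues~\cite{OCP,OK25}. The product closure [Eq.~(72) of Ref.~\cite{XXW}] replaces the square bracket by $1/(\lambda-iu)$ and $c_n$ by $\delta_{n0}$, and gives $\lambda=J_+/2$ instead.

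The two locked terms of Eq.~(\ref{neutral}) appear, for Lorentzians, in Ref.~\cite{OK26}. The resonances with $n\ne0$ appear in neither reference. They do not vanish: for example, $c_2=\frac14r^2(1-r^2)\beta^4+O(\beta^6)$.

\section{Stability near the onset of order}\label{s4}

We now solve the characteristic equation for small $q$, that is, for $J_+$ slightly above $J_{+,c}$. In this section $g_v$ and $g_\omega$ have seven integrable derivatives, and $\tilde g''(0)<0$. Lorentzians and Gaussians qualify. All estimates are uniform in $|r|\le1$. Define
\begin{align}
\hat\rho(x,t)&=\int\rho\,e^{iyt}dy,\nonumber\\
\Phi(\tau,t)&=\int\hat\rho\,e^{ix\tau}dx=\hat g_v(t+\tau)\,\hat g_\omega(t-\tau).
\end{align}
Integration by parts gives $\int|\hat\rho|\,dx\le C(1+t)^{-7}$, $\sup_x|\hat\rho|\le C(1+t)^{-6}$, and $|\Phi|\le C(1+|\tau|+t)^{-7}$. With Eq.~(\ref{poly}), this implies $\mathcal K\in L^1$.

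We expand the exponentials in Eq.~(\ref{kern}). The exponents have modulus at most $qt$, so by Eq.~(\ref{poly}) the averaged Taylor remainder of order $n$ is at most $(qt)^n(2+qt)$. Stationarity gives $\av Z_x=\alpha t$. Thus
\begin{align}
k={}&1-\frac{qt}2\big[(r^2+r)\alpha+(r^2-r)\bar\alpha\big]\nonumber\\
&+\frac{r^2q^2}2\big[\re\av{Z^2}_x+ir\im\av{Z^2}_x\big]\nonumber\\
&+O\big(q^3t^3(1+t)\big).\label{taylor}
\end{align}

The second line contributes only $O(q^3)$ to $\chi(0)$. Indeed, $|\zeta(t)-\zeta(0)-xt|\le qt$ implies $|\av{Z^2}_x|\le t^2|\alpha|^2+qt^3$, and $\int|\alpha|^2dx=8q/3$.

For the first line we use the Laplace transform of the Bessel function $\mathcal J_1$, which gives $\alpha=\int_0^\infty e^{ix\tau}\mathcal J_1(q\tau)\,d\tau/\tau$. Since $|\mathcal J_1(z)/z-\frac12|\le z^2/16$,
\begin{equation}
\int\hat\rho\,\alpha\,dx=\frac q2\int_0^\infty\Phi(\tau,t)\,d\tau+O\big(q^3(1+t)^{-4}\big).
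\end{equation}
The same holds for $\bar\alpha$ with $\Phi(-\tau,t)$. Introduce
\begin{equation}
I_\pm=\int_0^\infty\!\!\int_0^\infty t\,\Phi(\pm\tau,t)\,d\tau\,dt,\qquad I_0=-\pi\tilde g''(0).
\end{equation}
Integrating over $t$, we find
\[
\frac{2\chi(0)}{J_+}=\pi\tilde g(0)-\frac{q^2}4\sum_\pm(r^2\pm r)I_\pm+O(q^3).
\]
Equation~(\ref{sc}) gives $2/J_+=\pi\tilde g(0)-I_0q^2/8+O(q^4)$. Subtracting,
\begin{subequations}\label{onset}
\begin{align}
\chi(0)&=1-\frac{J_+q^2}{16}\,Q(r)+O(q^3),\\
Q(r)&=2(r^2+r)I_++2(r^2-r)I_--I_0 .
\end{align}
\end{subequations}

We next exclude complex roots. The first-order remainder bound shows that, as $q\to0$, the functions $\chi$ and $\chi'$ converge uniformly on $\re\lambda\ge0$ to $\chi_0$ and $\chi_0'$, where
\begin{equation}
\chi_0(\lambda)=\frac1{\pi\tilde g(0)}\int\frac{\tilde g(y)\,dy}{\lambda-iy}.
\end{equation}
The real part of $\chi_0$ is the Poisson integral of $\tilde g/\tilde g(0)$. It is less than $1$ except at $\lambda=0$, and it vanishes at infinity. For small $q$, therefore, $\re\chi<1$ outside a small half-disk about the origin.

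Moreover,
\[
\chi_0'(0)=-\frac1{\pi\tilde g(0)}\int\frac{\tilde g(0)-\tilde g(y)}{y^2}\,dy<0,
\]
so we may choose the half-disk such that $\re\chi'<0$ on it. Integrating $\chi'$ vertically from the real axis then shows that $\im\chi\ne0$ whenever $\im\lambda\neq0$. On the real segment $\chi$ decreases. This proves our second result.

{\bf Result 2.} {\it For $J_+$ sufficiently close to $J_{+,c}$, the characteristic equation has at most one root with $\re\lambda\ge0$. That root is real, and it exists if and only if $\chi(0)\ge1$. The phase wave is linearly stable if $Q(r)>Cq$ and unstable if $Q(r)<-Cq$.}

Since $Q(0)=-I_0<0$, there is always an interval of $J_-$ around zero on which the phase wave is unstable from its birth. Its stability boundary therefore never reaches the point $(J_{+,c},0)$ proposed in Ref.~\cite{XXW}.

We illustrate this with two examples. For Gaussians of equal variance, $I_+=I_-=I_0$, and the boundary ends at $|J_-|=J_{+,c}/2$.

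For Lorentzians with half-widths $\Delta_v$ and $\Delta_\omega$, put $D=\Delta_v+\Delta_\omega$. Then
\begin{equation}
I_0=\frac2{D^3},\quad I_+=\frac{D+\Delta_v}{2\Delta_v^2D^2},\quad I_-=\frac{D+\Delta_\omega}{2\Delta_\omega^2D^2}.
\end{equation}
For unit widths, $Q=\frac32r^2-\frac14$ and $J_{+,c}=4$. The boundary thus ends at
\begin{equation}\label{cusp}
(J_+,J_-)=\big(4,\pm\sqrt{8/3}\big)\approx(4,\pm1.633).
\end{equation}

Reference~\cite{OK26}, whose $(K,J)$ are our $(J_+,J_-)$, places this point at $(4,2)$. The discrepancy can be traced to its drift term $\chi_d(0)$, which is printed as a sum of four arctangents. Substituting $x=\frac q2(b+1/b)$ with $b>1$ and using partial fractions shows that this sum equals
\[
\frac{\pi J_+}2\int_{|x|>q}\rho\big(x,r(x+\Omega)\big)\,dx .
\]
The principal resonance in Eq.~(\ref{neutral}) lies instead at $y=r(x-\Omega)$. As $q\to0$, the printed term tends to $J_+/[4\max(1,2|r|)]$, which has a kink at $J_-=2$. But at $q=0$ the phase wave is the desynchronization state, so the limit must be $J_+/4$ for every $r$.

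\section{Applications to bounded distributions}\label{s5}

We now go beyond linear theory. Throughout this section $J,K>0$, and the densities vanish outside the rectangle $|v|\le v_0$, $|\omega|\le\omega_0$. For the phase wave we assume $q>x_0\equiv v_0+\omega_0$, which by Eq.~(\ref{sc}) holds for all large $J_+$. Every unit is then locked in $\zeta$, with $\kappa\ge\kappa_0\equiv(q^2-x_0^2)^{1/2}>0$, and Eq.~(\ref{klock}) gives the whole kernel.

\subsection{The locked layer}

At $W_-=0$, the linearization of the $\zeta$ equation is the symmetric operator
\begin{equation}
L\xi=-\kappa\xi+J_+\big[\cos\zeta^*\av{\xi\cos\zeta^*}+\sin\zeta^*\av{\xi\sin\zeta^*}\big],
\end{equation}
which annihilates constants. Its stability is classical~\cite{MS05}, and we include the short argument because we need the gap. Let $\sigma=J_+\av{\sin^2\zeta^*/\kappa}$. Using $q=J_+\av{\cos\zeta^*}$,
\begin{equation}
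1-\sigma=J_+\int_{-\pi/2}^{\pi/2}\tilde g(q\sin\phi)\cos2\phi\,d\phi>0,
\end{equation}
because $\tilde g(q\sin\phi)$ is nonincreasing in $|\phi|$ and not constant.

For real $\xi$ with $\av\xi=0$, put $\xi'=\xi-\av{\kappa\xi}/\av\kappa$. The Cauchy--Schwarz inequality gives
\begin{align}
-\av{\xi L\xi}&=\av{\kappa\xi'^2}-J_+\av{\xi'\sin\zeta^*}^2\nonumber\\
&\ge(1-\sigma)\av{\kappa\xi'^2}\ge(1-\sigma)\kappa_0\av{\xi^2}.\label{gap}
\end{align}

\subsection{The phase-wave state}

\subsubsection{A norm for the perturbations}

We label a swarmalator by $(v,\omega,\ell)$. The label $\ell$ is independent of $(v,\omega)$ and ranges over any probability space that carries a uniformly distributed angle $\vartheta(\ell)$. This freedom allows perturbed bands of nonzero thickness.

For a function of $(v,\omega)$ on the rectangle, let $\|f\|$ be the infimum of the total variation of a complex measure $\mathcal M$ with $f=\int e^{i(\tau_1v+\tau_2\omega)}d\mathcal M(\tau_1,\tau_2)$ there. If $f$ also depends on $\ell$, take the supremum over $\ell$. This is the Wiener algebra norm. It is complete and submultiplicative, and it is unchanged by conjugation or by multiplication by $e^{iut}$. Also,
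\begin{equation}\label{C2}
\sup|f|\le\|f\|\le C\sup_\ell\|f\|_{C^2},
\end{equation}
so perturbations that are $C^2$-small in $(v,\omega)$ are small in this norm.

For $f=e^{i(\tau_1v+\tau_2\omega)}$ we have
\[
\av{e^{iut}f}=\hat g_v\big(\tau_1+(1-r)t\big)\,\hat g_\omega\big(\tau_2-(1+r)t\big).
\]
By the Cauchy--Schwarz and Plancherel relations, its modulus has time integral at most $C_0=2\pi\|g_v\|_{L^2}\|g_\omega\|_{L^2}/\sqrt{1-r^2}$. Superposition gives $\int|\av{e^{iut}f}|\,dt\le C_0\|f\|$ for every $f$. In particular, $\mathcal K\in L^1$.

For time-dependent $f$, define $\|f\|_T=\|f(0)\|+\int_0^T\|\dot f\|\,dt$. This norm is also submultiplicative, and it bounds $\|f(t)\|$ for $t\le T$. Writing $f(t)=f(0)+\int_0^t\dot f\,dt'$ and applying the previous bound to each term, we obtain the mixing inequality
\begin{equation}\label{mix}
\int_0^T\big|\av{e^{iut}f(t)}\big|\,dt\le C_0\|f\|_T .
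\end{equation}

\subsubsection{Nonlinear estimates}

Write
\begin{equation}
\zeta=\zeta^*+\xi,\qquad \eta=\vartheta+ut+\varphi,\qquad\varphi=r\xi+\psi,
\end{equation}
so that the phase wave is $\xi=\psi=0$. With $F=\im(W_-e^{-i\eta})$, the exact equations are
\begin{equation}\label{nl}
\dot\xi=L\xi+\mathcal N(\xi)+J_-F,\qquad\dot\psi=J_+(1-r^2)F,
\end{equation}
where $\|\mathcal N(\xi)\|\le C\|\xi\|^2$ for $\|\xi\|\le1$. This is a locally Lipschitz differential equation in our Banach algebra, so a solution continues as long as its norm stays bounded.

The terms $L\xi$, $\mathcal N$, and $F$ all have zero average. Hence $\av\xi$ is conserved, and a rotation of $\zeta$ sets it to zero.

By Eq.~(\ref{C2}), $\|e^{-\kappa t}\|\le C(1+t)^2e^{-\kappa_0t}$. By Eq.~(\ref{gap}), the two averages in $L$ decay exponentially under $e^{tL}$ for data of zero mean. Duhamel's formula around $e^{-\kappa t}$ then shows that $e^{tL}$ decays exponentially in $\|\cdot\|$ on such data.

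Let
\begin{equation}
\varepsilon=\|\xi(0)\|+\|\psi(0)\|,\qquad m(T)=\int_0^T|W_-|\,dt .
\end{equation}
Suppose provisionally that $\|\xi\|_T+\|\psi\|_T\le d$ for a small fixed $d$. Then $\|F\|\le2|W_-|$, and Duhamel's formula gives
\[
\int_0^T\|\xi\|\,dt\le C\Big(\varepsilon+m+d\int_0^T\|\xi\|\,dt\Big).
\]
Absorbing the last term and integrating Eq.~(\ref{nl}) yields
\begin{equation}\label{apriori}
\int_0^T\|\xi\|\,dt+\|\xi\|_T+\|\psi\|_T\le C(\varepsilon+m),
\end{equation}
with $C$ independent of $T$. By continuity in $T$, the provisional assumption and Eq.~(\ref{apriori}) hold as long as $\varepsilon+m$ stays below a fixed constant.

Next split $F=F_0+F_1$, where $F_0=\im(W_-e^{-i\vartheta-iut})$ and $\|F_1\|\le C|W_-|(\varepsilon+m)$. Put $P(t)=J_+(1-r^2+r^2e^{-\kappa t})$, and let $*$ denote convolution in time. Equation~(\ref{nl}) gives
\begin{align}
\varphi&=re^{-\kappa t}\xi(0)+\psi(0)+P*F_0+\varphi_1+\varphi_2,\\
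\varphi_2&=P*F_1+re^{-\kappa t}*\mathcal N .\nonumber
\end{align}
The term $\varphi_1$ comes from the two averages in $L$ and does not depend on $\ell$. Since $\|\dot P\|$ is integrable, Eq.~(\ref{apriori}) implies
\[
\|\varphi_2\|_T\le C\int_0^T(\|F_1\|+\|\mathcal N\|)\,dt\le C(\varepsilon+m)^2.
\]

We substitute this in $W_-=\av{e^{i\vartheta+iut}e^{i\varphi}}$ and separate the part linear in $\varphi$. The constant term and $\varphi_1$ vanish on averaging over $\vartheta$, and $P*F_0$ produces $\mathcal K*W_-$. Thus
\begin{equation}\label{nlvolt}
W_-=w_0+\mathcal K*W_-+w_2,
\end{equation}
with
\begin{align*}
w_0&=i\av{e^{i\vartheta+iut}[re^{-\kappa t}\xi(0)+\psi(0)]},\\
w_2&=\av{e^{i\vartheta+iut}[i\varphi_2+e^{i\varphi}-1-i\varphi]} .
\end{align*}
The mixing inequality (\ref{mix}) and submultiplicativity give
\begin{equation}\label{rem}
\int_0^T|w_0|\,dt\le C\varepsilon,\quad |w_2(T)|+\int_0^T|w_2|\,dt\le C(\varepsilon+m)^2 .
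\end{equation}

\subsubsection{Stability and instability}

Suppose first that $\chi\ne1$ on $\re\lambda\ge0$. The Paley--Wiener theorem and Eq.~(\ref{rem}) give $m\le C\varepsilon+C(\varepsilon+m)^2$. Since $m$ is continuous and $m(0)=0$, it follows for small $\varepsilon$ that $m(T)\le C\varepsilon$ for all $T$.

By Eq.~(\ref{apriori}), $\|\xi\|$, $\|\dot\xi\|$, and $\|\dot\psi\|$ are then integrable. Hence $\xi\to0$ and $\psi$ converges. The Riemann--Lebesgue lemma shows that every nonzero harmonic of $\eta$ decays, so the distribution converges weakly to the phase wave.

Suppose next that a root with positive real part exists. We use the standard bootstrap for instability~\cite{GS}. Choose a root $\lambda$ whose real part $\gamma$ exceeds half the supremum over all roots, and take
\begin{align*}
\xi(0)&=AJ_-\im\frac{e^{-i\vartheta}}{\lambda+\kappa-iu},\\
\psi(0)&=AJ_+(1-r^2)\im\frac{e^{-i\vartheta}}{\lambda-iu},
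\end{align*}
with $A>0$ small. Then $w_0=A\int_t^\infty\mathcal K(t')e^{\lambda(t-t')}dt'$, so $Ae^{\lambda t}$ solves Eq.~(\ref{nlvolt}) with $w_2$ omitted.

As long as $|W_-|\le2Ae^{\gamma t}$ and $Ae^{\gamma t}$ is small, Eq.~(\ref{rem}) gives $|w_2|\le CA^2e^{2\gamma t}$. The Paley--Wiener theorem applies to $e^{-2\gamma t}\mathcal K$, and yields $|W_--Ae^{\lambda t}|\le CA^2e^{2\gamma t}$. The assumed bound therefore persists until $Ae^{\gamma t}$ reaches a constant $A_0$ independent of $A$. At that time $|W_-|\ge A_0/2$.

\subsubsection{The stability boundary}

On the imaginary axis, Eq.~(\ref{chi}) gives
\begin{equation}\label{axis}
\re\chi(i\nu)=\frac{\pi JK}{2J_+}G(\nu)+\frac{J_-^2}{2J_+}\Big\langle\frac{\kappa}{\kappa^2+(u-\nu)^2}\Big\rangle .
\end{equation}
The first term is largest at $\nu=0$. Let $u_0=(1-r)v_0+(1+r)\omega_0$, and suppose that $\kappa_0\ge2\sqrt3\,u_0$. The function $\kappa/(\kappa^2+w^2)$ is concave for $|w|\le\kappa/\sqrt3$. The second term is thus even and concave for $|\nu|\le u_0$, and it decreases in $|\nu|$ beyond that range.

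Hence $\re\chi\le\chi(0)$ on the axis and, by the maximum principle, on the whole right half-plane. If $\chi(0)>1$, a positive real root exists because $\chi\to0$ at infinity. We collect these conclusions.

{\bf Result 3.} {\it Let $J,K>0$ and $q>x_0$.

(a) If $\chi\ne1$ on $\re\lambda\ge0$, then every sufficiently small perturbation satisfies $\|\xi\|+\|\psi\|+\int_0^\infty|W_-|\,dt\le C\varepsilon$ for all times, and $(S_+,S_-)\to(S,0)$.

(b) If $\chi=1$ has a root with $\re\lambda>0$, then arbitrarily small perturbations drive $S_-$ up to a fixed size.

(c) If $q^2\ge x_0^2+12u_0^2$, which holds whenever $q\ge7x_0$, then (a) applies when}
\begin{equation}\label{crit}
\chi(0)=\frac{\pi JK}{2J_+}G(0)+\frac{J_-^2}{2J_+}\Big\langle\frac\kappa{\kappa^2+u^2}\Big\rangle<1,
\end{equation}
{\it and (b) applies when $\chi(0)>1$.}

For uniform distributions with $v_0=\omega_0$, the first term of Eq.~(\ref{crit}) is $\pi\min(J,K)/(4v_0)$. For any distributions in this class, letting $J\to\infty$ at fixed $K$ gives $\chi(0)\to\frac\pi2Kg_\omega(0)+\frac12$. The threshold therefore tends to
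\begin{equation}
K_c=\frac1{\pi g_\omega(0)},
\end{equation}
which is half the Kuramoto value. In the same limit the product closure gives $\chi(0)=\frac\pi2J_+G(0)\to\infty$. It thus predicts instability where the phase wave is in fact nonlinearly stable.

\subsection{The mixed and synchronization states}

We now construct the state that branches off at $\chi(0)=1$. Assume that $g_v$ and $g_\omega$ are continuous, or that both are uniform on the same interval. Fix a threshold point with $q>x_0$. There $r\ne0$, because at $r=0$ Eq.~(\ref{sc}) gives $\chi(0)=\frac\pi2J_+\tilde g(0)>1$. All error terms below are uniform as the parameters approach this point.

Freeze the fields at $W_+=q/J_+$ and $W_-=s$, treating $q$ and $s$ as unknowns. At $s=0$, the circle $\zeta=\zeta^*$ is invariant, rotates rigidly, and attracts at rate $\kappa\ge\kappa_0$. By Fenichel's theorem~\cite{Fen}, such a circle persists for small $s$. It is locally unique, and it is $C^4$ jointly in $\eta$ and the parameters. We write it as
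\begin{equation}
\zeta=h(\eta)=\zeta^*+sh_1+s^2h_2+O(s^3).
\end{equation}

Invariance at first order reads $uh_1'=-\kappa h_1-J_-\sin\eta$, so
\begin{equation}
h_1=J_-\,\frac{u\cos\eta-\kappa\sin\eta}{\kappa^2+u^2}.
\end{equation}
The symmetry $(s,\eta)\to(-s,\eta+\pi)$ makes $h_2$ periodic with period $\pi$. On the circle, Eq.~(\ref{key}) becomes exactly
\begin{equation}\label{adler}
(1-rh')\,\dot\eta=u-B\sin\eta,\qquad B=J_+(1-r^2)s .
\end{equation}

For $s>0$, we place units with $|u|\le B$ at the stable point $\eta=\arcsin(u/B)$. We give the others the invariant density, proportional to $(1-rh')/|u-B\sin\eta|$. The averages of $\sin\zeta$ and $\sin\eta$ vanish by symmetry. This distribution is therefore a stationary state precisely when
\begin{equation}\label{two}
\av{\cos\zeta}=q/J_+,\qquad\av{\cos\eta}=s .
\end{equation}

For $|u|>B$, let $[\,\cdot\,]$ be the average with density proportional to $1/|u-B\sin\eta|$, and let $b=[u-\operatorname{sgn}(u)\sqrt{u^2-B^2}]/B$. Then $[\cos\eta]=[\sin2\eta]=0$, $[\sin\eta]=b$, and $[\cos^2\eta]=(1-b^2)/2$. Since $|ub|\le B$, we have $[h']=O(s^2)$. The mean of $\cos\eta$ for such a unit is thus
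\[
\frac{-r[h'\cos\eta]}{1-r[h']}=\frac{srJ_-\kappa(1-b^2)}{2(\kappa^2+u^2)}-rs^2[h_2'\cos\eta]+O(s^3).
\]

For $u\ne0$, the average $[\,\cdot\,]$ becomes uniform as $s\to0$. Then $[h_2'\cos\eta]\to0$, because $h_2$ has period $\pi$. Dominated convergence gives
\begin{align}
\av{\cos\eta}={}&B\int_{-1}^1\sqrt{1-w^2}\,G(Bw)\,dw\nonumber\\
&+\frac{sJ_-^2}{2J_+}\Big\langle\frac{\kappa\,\{1-\Pi(u/B)\}}{\kappa^2+u^2}\Big\rangle+o(s^2).\label{cos}
\end{align}
Here $\Pi(w)=1$ for $|w|\le1$ and $\Pi(w)=(|w|-\sqrt{w^2-1})^2$ otherwise, so that $\int\Pi\,dw=8/3$.

To evaluate the first term we need $G(u)=G(0)+o(u)$. In the uniform case, $G$ is constant near zero because $r\neq0$. In the continuous case, let $g_1$ and $g_2$ be the densities of $(1-r)v$ and $(1+r)\omega$. Then
\[
2\{G(0)-G(u)\}=\int\prod_{j=1,2}\{g_j(w+u)-g_j(w)\}\,dw .
\]
This is $o(u)$, since $g_1$ is uniformly continuous and $g_2$ has bounded variation.

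In the second term of Eq.~(\ref{cos}), the function $\Pi(u/B)$ concentrates at $u=0$ with mass $8B/3$. Altogether,
\begin{align}
\av{\cos\eta}&=\chi(0;q)\,s-\Gamma s^2+o(s^2),\label{amp}\\
\Gamma&=\frac43J_-^2(1-r^2)\int\frac{\rho(x,rx)}{\kappa(x)}\,dx>0 .\label{Gamma}
\end{align}
Here $\chi(0;q)$ is the expression in Eq.~(\ref{crit}), which is smooth in $q$, and $\Gamma$ is evaluated at the threshold point.

Likewise, the orbit average of $h_1$ tends to zero for $u\ne0$, so $\av{\cos\zeta}=\av{\cos\zeta^*}+o(s)$. The derivative of $q/J_+-\av{\cos\zeta^*}$ with respect to $q$ at the phase wave is $(1-\sigma)/J_+>0$. Let $\delta q$ be the deviation of $q$ from its phase-wave value, and let $\mu=\chi(0)-1$ be evaluated on the phase wave. Equations~(\ref{two}) become
\begin{subequations}\label{red}
\begin{align}
0&=(1-\sigma)\,\delta q+o(|\delta q|+s),\\
0&=\mu-\Gamma s+O(\delta q)+o(s).
\end{align}
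\end{subequations}
Every small solution with $s>0$ thus has $\delta q=o(s)$ and $\mu=\Gamma s+o(s)$.

For existence, consider the box $|\delta q|\le c\mu$, $\mu/(2\Gamma)\le s\le2\mu/\Gamma$, with $c$ small and fixed. The right-hand sides of Eq.~(\ref{red}) are continuous on it. For small $\mu>0$, each has opposite signs on its own pair of opposite faces. The Poincar\'e--Miranda theorem~\cite{Kul} then gives a common zero.

{\bf Result 4.} {\it Under the assumptions of this subsection, a stationary mixed state exists for all small $\mu=\chi(0)-1>0$, with}
\begin{equation}
S_-=\frac{\mu}{\Gamma}+o(\mu),\qquad S_+=S+o(\mu).
\end{equation}
{\it No nearby mixed state of this form exists for $\mu\le0$.}

The bifurcation is therefore supercritical, with critical exponent $1$. Along the threshold, $\Gamma\to4/(3\pi)$ as $J\to\infty$, whatever the distributions. The exponent arises because the locked coordinate follows $\eta$, which adds a second harmonic to Eq.~(\ref{adler}). Daido and Crawford~\cite{Dai,Cra} found that a second harmonic has this effect in phase oscillators. Here the model generates it from purely first-harmonic coupling. The square-root onset inferred numerically in Ref.~\cite{OK26} concerns Lorentzians, which Result 4 does not cover.

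Finally, Eq.~(\ref{gap}) also settles the linear stability of fully locked synchronization states. Let $M$ be the positive definite matrix with diagonal entries $J_+$ and off-diagonal entries $J_-$. Multiplying Eq.~(\ref{model}) by $M^{-1}$ turns its right-hand side into two separate Kuramoto fields, with unit coupling and frequencies $x_\pm=v/J\pm\omega/K$.

Suppose that $S>v_0/J+\omega_0/K$ solves $S=\av{(1-x_\pm^2/S^2)^{1/2}}$. Then $\zeta=\arcsin(x_+/S)$, $\eta=\arcsin(x_-/S)$ is stationary~\cite{Yoon}. Perturbations $\mathbf V=(\delta\zeta,\delta\eta)^\top$ obey $M^{-1}\dot{\mathbf V}=(L_+\delta\zeta,L_-\delta\eta)^\top$, where $L_\pm$ are the corresponding copies of $L$. The mean $\av{\mathbf V}$ is conserved. When it vanishes, Eq.~(\ref{gap}) makes $\av{\mathbf V^\top M^{-1}\mathbf V}$ decay exponentially. Apart from the two rotations, all modes are thus damped. This confirms the stability expected in Ref.~\cite{XXW} for fully locked states with any $J,K>0$.

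\section{Conclusion}\label{s6}

We have analyzed the phase wave of heterogeneous ring swarmalators directly from the equations of motion. The main results are as follows.

\begin{enumerate}
\item \textit{Characteristic equation.} Equation~(\ref{chi}) holds for general distributions and complex growth rates. It replaces the product-closure equation and contains an infinite family of resonances absent from earlier work.

\item \textit{Stability near onset.} The polynomial $Q$ in Eq.~(\ref{onset}) decides stability, and oscillatory instabilities are excluded. For unit Lorentzians the boundary ends at $J_-=\pm\sqrt{8/3}$.

\item \textit{Nonlinear stability.} For bounded distributions with a fully locked coordinate, linear stability implies nonlinear asymptotic stability, and a growing mode implies nonlinear instability. At strong coupling the criterion is the inequality~(\ref{crit}).

\item \textit{The mixed state.} In the same locked regime, it branches from the phase wave with exponent $1$ and slope $1/\Gamma$.
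\end{enumerate}

Several problems remain. We have not excluded complex roots of Eq.~(\ref{chi}) at intermediate coupling. Our nonlinear estimates use the gap $\kappa_0>0$, and so do not extend to populations with units that drift in $\zeta$, including Lorentzian and Gaussian ones. The stability of the mixed state, and of partially locked synchronization states, is also open. Equation~(\ref{key}) holds in all these cases and offers a starting point for them.

\end{document}
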